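\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boQ}{\mathcal{Q}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boT}{\mathcal{T}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{The cubic Schr\"odinger regime of the Landau-Lifshitz equation at critical regularity and without loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
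\maketitle

\begin{abstract}
The Landau-Lifshitz equation with an easy-axis anisotropy of size $1/\eps$ is approximated by the focusing cubic Schr\"odinger equation. We prove that the error is of order $\eps$ in $H^s(\R^N)$, for data in the same space, when $s>N/2$ and $s\geq1$. Both this order and this range are optimal. We also prove convergence in $H^s(\R^N)$ for every $s\geq\max\{N/2-1,0\}$, for maps with a small gradient in the critical norm. This covers the energy space in dimensions one and two. The results hold on every compact part of the lifespan of the limit solution, and uniformly for all positive times when $N\geq2$ and this solution has finite global Strichartz norms.

\medskip
\noindent{\it Keywords and phrases}. Landau-Lifshitz equation, nonlinear Schr\"odinger equation, asymptotic regimes, critical regularity.

\medskip
\noindent{\it 2020 Mathematics Subject Classification}. 35Q60; 35Q55; 35B25; 82D40.
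\end{abstract}

\section{Introduction}

In a ferromagnet with easy axis $e_2=(0,1,0)$, the magnetization $m:\R^N\times\R\to\S^2$ obeys the Landau-Lifshitz equation
\begin{equation}\tag{LL}\label{LL}
\partial_tm+m\times\Big(\Delta m-\frac1\eps(m_1e_1+m_3e_3)\Big)=0,
\end{equation}
whose energy is $\frac12\int(|\nabla m|^2+\eps^{-1}(m_1^2+m_3^2))$. Without the anisotropy term, this is the Schr\"odinger map equation. We are concerned with the opposite situation $\eps\to0$. Set
$$\Psi_\eps=\eps^{-\frac12}e^{\frac{it}\eps}(m_1+im_3).$$
As long as $m_2>0$, we have $m_2=(1-\eps|\Psi_\eps|^2)^{1/2}$, and \eqref{LL} is equivalent to
\begin{equation}\tag{NLS$_\eps$}\label{NLSe}
i\partial_t\Psi_\eps+\Delta\Psi_\eps+\frac12|\Psi_\eps|^2\Psi_\eps=\eps\boR_\eps,
\end{equation}
where
$$\boR_\eps=\frac{|\Psi_\eps|^2\Delta\Psi_\eps}{1+m_2}-\frac{|\Psi_\eps|^4\Psi_\eps}{2(1+m_2)^2}-\div\Big(\frac{\Re(\bar\Psi_\eps\nabla\Psi_\eps)}{m_2}\Big)\Psi_\eps .$$
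One therefore expects $\Psi_\eps$ to approach a solution of
\begin{equation}\tag{CS}\label{CS}
i\partial_t\Psi+\Delta\Psi+\frac12|\Psi|^2\Psi=0.
\end{equation}

This limit goes back to Sklyanin~\cite{Sk} for $N=1$. It was justified in all dimensions by de Laire and Gravejat~\cite{dLG2}, after their work~\cite{dLG1} on the Sine-Gordon regime. They take an integer $k>N/2+2$ and data $\Psi^0\in H^k$, $\Psi_\eps^0\in H^{k+3}$, and they bound $\Psi_\eps-\Psi$ in $H^{k-2}$ by $C(\|\Psi^0_\eps-\Psi^0\|_{H^{k-2}}+\eps)$. Their estimate holds on a time interval of length comparable to $\mathcal K^{-2}$, where $\mathcal K$ is the sum of the $H^k$-norms of the data and of $\eps$-weighted norms of order $k+1$ and $k+2$. We know of no later improvement (see the survey~\cite{dL}). Our purpose is to remove the loss of derivatives and the restriction on time, and to lower the regularity to the scaling thresholds.

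Let us fix the notions of solution. We use the exponents
$$s_c=\max\Big\{\frac N2-1,0\Big\},\qquad p=2+\frac4N,\qquad q=N+2.$$
Throughout, $I$ is a compact interval $[0,T]$ or, if $N\geq2$, possibly $[0,\infty)$. A \emph{Strichartz solution} on $I$ is a solution of \eqref{CS} in $\boC^0(I,H^{s_c})\cap L^p(I\times\R^N)\cap L^q(I\times\R^N)$. Each datum in $H^{s_c}$ has a maximal solution, which is a Strichartz solution on every compact subinterval of its lifespan~\cite{CW,Ca}. One can take $I=[0,\infty)$ for small data when $N\geq2$, and for large data below the ground state thresholds when $N=2$ or $N=3$~\cite{Do15,DHR}.

A map $m^0:\R^N\to\S^2$ is called \emph{smooth} if $m^0-e_2\in H^\infty=\bigcap_kH^k$. For such maps we rely on the following result.

\begin{thm*}[\cite{dLG1}; see also {\cite[Theorem 1]{dLG2}}]
A smooth datum $m^0$ generates a unique maximal solution of \eqref{LL}, with $m-e_2\in\boC^\infty([0,T_{\max}),H^\infty)$. If $T_{\max}<\infty$, then $\int_0^{T_{\max}}\|\nabla m\|_{L^\infty}^2dt=\infty$. For $T<T_{\max}$ and every large integer $k$, the flow is defined and Lipschitz continuous from an $H^k$-neighbourhood of $m^0$ to $\boC^0([0,T],e_2+H^{k-1})$.
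\end{thm*}

\noindent The norms of~\cite{dLG1} measure $m_2$ in $L^\infty$ instead of $L^2$. The $L^2$-control follows by integrating the equation for $m_2$ in time.

For a rough datum $m^0\in e_2+H^{s_c+1}$, we say that $m$ is the \emph{limit solution} on $I$ if the following holds. Whenever smooth data tend to $m^0$ in $H^{s_c+1}$, their solutions eventually exist on $I$ and tend to $m$ in $\boC^0([0,T],H^{s_c+1})$ for every $[0,T]\subset I$. The data considered below all have smooth approximations. Their limit solution is then unique and solves \eqref{LL} in the sense of distributions. Our first result reads as follows.

\begin{thm}\label{thm:rate}
Let $N\geq1$, $s>N/2$ and $s\geq1$. Let $\Psi$ be a Strichartz solution on $I$ with datum $\Psi^0\in H^s$. There exist $\delta,C>0$, depending only on $N$, $s$, an upper bound for $\|\Psi^0\|_{H^s}+\|\Psi\|_{L^q(I\times\R^N)}$, and $|I|$ if $N=1$, with the following property. If
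$$\|\Psi_\eps^0-\Psi^0\|_{H^s}+\eps\leq\delta,$$
then the datum $m^0=(\eps^{1/2}\Re\Psi^0_\eps,(1-\eps|\Psi^0_\eps|^2)^{1/2},\eps^{1/2}\Im\Psi_\eps^0)$ has a limit solution on $I$, with $m_2>0$. The corresponding solution $\Psi_\eps$ of \eqref{NLSe} lies in $\boC^0(I,H^s)$, and
\begin{equation}\label{eq:rate}
\sup_{t\in I}\|\Psi_\eps(t)-\Psi(t)\|_{H^s}\leq C\big(\|\Psi_\eps^0-\Psi^0\|_{H^s}+\eps\big).
\end{equation}
\end{thm}

Thus no derivative is lost, although $\boR_\eps$ contains second derivatives. The range of $s$ cannot be enlarged. For $s\leq N/2$, every ball of $H^s$ contains unbounded functions, for which \eqref{NLSe} has no meaning. In Appendix~\ref{sec:opt}, we show that \eqref{eq:rate} fails even for smooth data when $s=N/2$ and $N\geq2$, and when $0<s<1$ and $N=1$. We also show that the order $\eps$ is attained in every dimension, as was known for $N=1$ from the solitons studied in~\cite{dLG2}.

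Convergence itself survives down to $H^{s_c}$. At this level $m_2$ may change sign, so we keep track of it by setting
$$U_\eps=\big(\Re\Psi_\eps,\ \eps^{-\frac12}(m_2-1),\ \Im\Psi_\eps\big),$$
and we identify $z\in\C$ with $(\Re z,0,\Im z)$.

\begin{thm}\label{thm:crit}
Let $N\geq1$, and let $\Psi$ be a Strichartz solution on $I$. There exist $\delta,C>0$, depending only on $N$, an upper bound for $\|\Psi^0\|_{H^{s_c}}+\|\Psi\|_{L^q(I\times\R^N)}$, and $|I|$ if $N=1$, such that the following statements hold for data $m^0:\R^N\to\S^2$ with
\begin{equation}\label{eq:d0}
d^0:=\|U_\eps^0-\Psi^0\|_{H^{s_c}}+\|\nabla m^0\|_{H^{s_c}}+\eps^\frac12\leq\delta.
\end{equation}

\noindent$(i)$ The datum $m^0$ has a limit solution on $I$.

\noindent$(ii)$ For every $t\in I$, we have $\|U_\eps(t)-\Psi(t)\|_{H^{s_c}}+\|\nabla m(t)\|_{H^{s_c}}\leq Cd^0$.

\noindent$(iii)$ Let $s\geq s_c$ be arbitrary. If a family of such data satisfies $U_\eps^0\to\Psi^0$ in $H^s$ as $\eps\to0$, then
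$$\sup_{t\in I}\|U_\eps(t)-\Psi(t)\|_{H^s}\to0.$$
\end{thm}

For $N\geq2$, the norms in \eqref{eq:d0} are at the scaling-critical levels of \eqref{CS} and of Schr\"odinger maps, respectively. For $N\leq2$, they only involve $m^0-e_2\in H^1$, so that maps of finite energy approximate solutions of \eqref{CS} that are merely in $L^2$. When $N=2$, the choice $\Psi=0$ and a dilation give, for any fixed $\eps$, global solutions of \eqref{LL} for data close to $e_2$ in $H^1$. In $(iii)$, the gradient $\nabla m^0$ has to be small, but it need not tend to $0$. This smallness is automatic if $s\geq s_c+1$. Some restriction of this kind is to be expected, since Schr\"odinger maps can blow up~\cite{MRR}.

We do not prove uniqueness of rough solutions among all weak solutions, and we do not treat negative regularity for $N=1$. Unlike~\cite{dLG2}, we do not make the constants explicit.

The proofs replace the energy method of~\cite{dLG2} by tools from the theory of Schr\"odinger maps. Moving frames were used there by Chang, Shatah and Uhlenbeck~\cite{CSU}. Bejenaru~\cite{Be08} solved that equation for small data in $H^s$, $s>N/2$, and Bejenaru, Ionescu, Kenig and Tataru~\cite{BIKT} reached the critical space. We follow~\cite{BIKT} in comparing solutions through the linearized equation. Our frame is a simple variant of Tao's microlocal and caloric gauges~\cite{Ta01,Ta04}, and our weights play the role of his frequency envelopes. The bilinear estimate comes from the identity of Planchon and Vega~\cite{PV}. Its robustness under forcing terms was exploited for Schr\"odinger maps by Dodson~\cite{Do12,Do17} and by Dodson and Marzuola~\cite{DM}, and for quasilinear flows by Ifrim and Tataru~\cite{IT}. See also~\cite{Be26} for another recent functional setting. The main point here is to control an anisotropy of size $1/\eps$ uniformly in $\eps$, around a large solution of \eqref{CS}.

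Section~\ref{sec:strategy} states the intermediate results and deduces the two theorems from them. These results are proved in Section~\ref{sec:details}. Appendix~\ref{sec:opt} is about optimality.

\numberwithin{equation}{section}
\numberwithin{thm}{section}
\section{Strategy of the proofs of Theorems~\ref{thm:rate} and~\ref{thm:crit}}\label{sec:strategy}

We drop the index of $U_\eps$ and set $u=\eps^{1/2}U$ and $n=e_2+u$. The map $n$ is obtained by rotating $m$ around $e_2$. It satisfies $1-n_2=|u|^2/2$ and
\begin{equation}\label{eq:n}
\partial_tn=\Big(\Delta n-\frac12|U|^2e_2\Big)\times n.
\end{equation}
In a suitable frame, \eqref{eq:n} will become \eqref{CS} up to terms that are quadratically small and lose no derivative.

We first introduce the function spaces. Let $P_{\leq j}$, $j\geq0$, be the multiplier with symbol $\chi(2^{-j}\xi)$, where $\chi$ is smooth, equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Set $P_{\leq j}=0$ for $j<0$, $P_j=P_{\leq j}-P_{\leq j-1}$ and $\tilde P_j=\sum_{|k-j|\leq2}P_k$. Fix an integer $\kappa\geq N+1$. A \emph{weight} is a positive sequence with $\omega_j\leq\omega_{j+1}\leq2^\kappa\omega_j$, and $\omega^+$ stands for $(2^j\omega_j)$. For a norm $F$, or a sequence of norms $F_j$, we write
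$$\|v\|_{F^\omega}^2=\sum_{j\geq0}\omega_j^2\|P_jv\|_{F_j}^2,$$
and we use $F^\sigma$ when $\omega_j=2^{\sigma j}$, $\sigma\in\R$. The choice $F=L^2_x$ defines $H^\omega$. We will use the following elementary fact.
\begin{itemize}
\item[(W)] A relatively compact subset of $H^\sigma$, $0\leq\sigma\leq\kappa-1$, is bounded in $H^\omega$ for some weight with $2^{-\sigma j}\omega_j\to\infty$. On bounded subsets of this space $H^\omega$, the $L^2$-distance and the $H^\sigma$-distance are uniformly equivalent.
\end{itemize}

In Sections~\ref{sec:strategy} and~\ref{sec:details}, $L^a$ means $L^a(I\times\R^N)$. Functions on a subinterval $J$ are extended by zero, and we write $F(J)$ when $J$ has to be specified. With $r=\max\{N,2\}$, we denote by $\|\cdot\|_r$ and $\|\cdot\|_\infty$ the norms of $L^\infty_tL^r_x$ and $L^\infty_{t,x}$, or their fixed-time versions. We set $\|v\|_E^2=\|v\|_{L^\infty_tL^2_x}^2+\|v\|_{L^p}^2$. Constants in $\lesssim$ depend only on $N$, $\kappa$, and $|I|$ if $N=1$. We have $1/p+1/q=1/2$ and
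\begin{equation}\label{eq:emb}
\|v\|_r\lesssim\sup_t\|v\|_{H^{s_c}},\quad\|P_{\leq j}v\|_\infty\lesssim2^j\|v\|_r,\quad\|P_jv\|_{L^q}\lesssim2^{js_c}\|P_jv\|_E,\quad\|v\|_{L^q}\lesssim\|v\|_{E^{s_c}}.
\end{equation}
The third bound follows by interpolating between $L^p$ and $L^\infty$ if $N\geq2$, and between $L^2$ and $L^6$ if $N=1$. This is where $I$ must be bounded in dimension one. The fourth follows from the third and the Littlewood-Paley inequality.

Let $L=i\partial_t+\Delta$. Let $\boT_j$ be the set of $v\in\boC^0(I,L^2_x)$ with $Lv\in L^1_tL^2_x$ and with spectrum in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, or in $\{|\xi|\leq2\}$ if $j=0$. For such functions, the quantity
$$[v]^2=\|v\|_E^2+\sup_{y\in\R^N}\|v(\cdot+y)\,Lv\|_{L^1}$$
is finite by the Strichartz estimates. For measurable functions, we define
\begin{gather*}
\|a\|_W=\sup\big\{2^{\frac j2}\|av\|_{L^2}:j\geq0,\ v\in\boT_j,\ [v]\leq1\big\},\qquad\|v\|_S=\sup\big\{\|av\|_{L^2}:\|a\|_W\leq1\big\},\\
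\|v\|_{X_j}=\|v\|_E+2^{\frac j2}\|v\|_S+2^{-j(s_c+\frac12)}\|v\|_W,\\
\|G\|_{Y_j}=\inf\big\{\|G_1\|_{L^1_tL^2_x}+\|G_2\|_{L^{p'}}+2^{-\frac j2}\|a\|_W\|h\|_{L^2}:|G|\leq|G_1|+|G_2|+|ah|\big\}.
\end{gather*}
The norms $W$ and $S$ act as substitutes for the maximal function and local smoothing norms.

\begin{lem}\label{lem:lin}
Let $J\subset I$ be a compact interval, $t_0\in J$, and $v\in\boC^0(J,L^2_x)$, with $P_jLv\in L^1(J,L^2_x)$ for all $j$. Then
\begin{equation}\label{eq:lin}
\|v\|_{X^\omega}\lesssim\|v(t_0)\|_{H^\omega}+\|Lv\|_{Y^\omega}.
\end{equation}
Assume moreover that $\|v\|_{E^\omega}<\infty$ and $Lv=G+G'$, where $\|G'\|_{Y^\omega(J')}\leq\|\gamma\|_{L^q(J')}\|v\|_{E^\omega(J')}$ for some function $\gamma$ and all intervals $J'\subset J$. Then
\begin{equation}\label{eq:gron}
\|v\|_{X^\omega}+\|Lv\|_{Y^\omega}\leq C(\|\gamma\|_{L^q})\big(\|v(t_0)\|_{H^\omega}+\|G\|_{Y^\omega}\big).
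\end{equation}
\end{lem}

The nonlinear terms are handled by the next lemma, in which any factor may be conjugated.

\begin{lem}\label{lem:prod}
$(i)$ For $F=L^2_x$ or $F=E$, and a bounded function $R$,
\begin{align}
\|gR\|_{F^\omega}&\lesssim\big\|\big(\omega_j\|P_{\leq j+5}R\|_\infty\|P_jg\|_F\big)_j\big\|_{\ell^2}+\|\nabla R\|_r\|g\|_{F^\omega}+\|g\|_r\|\nabla R\|_{F^\omega},\label{eq:T1}\\
\|gR\|_{W^{-1/2}}&\lesssim\big(\|R\|_\infty+\|\nabla R\|_r\big)\|g\|_{W^{-1/2}}.\label{eq:T2}
\end{align}
$(ii)$ For $l\in\{2,4\}$,
\begin{align}
\|v^1\cdots v^l\|_{L^2_tH^\omega}&\lesssim\sum_i\|v^i\|_{E^\omega}\prod_{k\neq i}\|v^k\|_{L^{(l-1)q}},\label{eq:Q}\\
\|v^1v^2v^3\|_{Y^\omega}&\lesssim\sum_i\|v^i\|_{E^\omega}\prod_{k\neq i}\|v^k\|_{L^q},\label{eq:C}\\
\|Qv\|_{Y^\omega}&\lesssim\|Q\|_{L^2_tH^{s_c}}\|v\|_{E^\omega}+\|Q\|_{L^2_tH^\omega}\|v\|_{L^q}.\label{eq:P}
\end{align}
$(iii)$ If $\Gamma$ is smooth and $\Gamma(0)=0$, then $\|\Gamma(v)\|_{H^\omega}\leq C(\Gamma,\|v\|_\infty)\|v\|_{H^\omega}$.
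\end{lem}

We next deform $n$ into the constant map $e_2$. For an integer $k\geq0$ and $k\leq\rho\leq k+1$, set
$$M_\rho=e_2+P_{<k}u+(\rho-k)P_ku,\qquad\nu_\rho=\frac{M_\rho}{|M_\rho|}.$$

\begin{lem}\label{lem:reg}
There is $c>0$ such that, if $n:\R^N\to\S^2$ satisfies $\|u\|_{H^{s_c+1}}\leq c$, then $|M_\rho|\geq1/2$, the maps $\nu_\rho$ are smooth, and, for $k\leq\rho\leq k+1$,
$$\|\nu_\rho-e_2\|_{H^{\omega^+}}\lesssim\|M_\rho-e_2\|_{H^{\omega^+}},\qquad\|\partial_\rho\nu_\rho\|_{H^{s_c}}\lesssim\|P_ku\|_{H^{s_c}}.$$
If $u\in H^s$, with $s\geq s_c+1$, then $\nu_\rho\to n$ in $H^s$ as $\rho\to\infty$.
\end{lem}

For a smooth map $n$, the frame is defined by parallel transport along this deformation:
\begin{equation}\label{eq:transport}
\partial_\rho f^\rho=-(\partial_\rho\nu_\rho\cdot f^\rho)\nu_\rho,\qquad f^0=e_1+ie_3,\qquad f=\lim_{\rho\to\infty}f^\rho .
\end{equation}
The dot product is extended bilinearly to $\C^3$. For $\alpha\in\{t,1,\dots,N\}$ and $1\leq l\leq N$, we set
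$$\Phi=U\cdot f,\qquad\psi_l=\partial_ln\cdot f,\qquad A_\alpha=\partial_\alpha\Re f\cdot\Im f,$$
as well as $\psi=(\psi_l)$ and $A=(A_1,\dots,A_N)$. We call \emph{variation} of a solution $n$ a field $w\in\boC^\infty_tH^\infty$ with $w\cdot n=0$ that solves the linearized equation
\begin{equation}\label{eq:w}
\partial_tw=\Big(\Delta w+\frac{w_2}\eps e_2\Big)\times n+\Big(\Delta n-\frac12|U|^2e_2\Big)\times w.
\end{equation}

\begin{lem}\label{lem:gauge}
Let $n-e_2\in\boC^\infty([0,T],H^\infty)$, with $|n|=1$ and $\sup_t\|u\|_{H^{s_c+1}}\leq c$. The function $f$ is smooth, with bounded derivatives, and $(\Re f,\Im f)$ is an orthonormal basis of $n^\perp$. We have $n\times f=if$, and
\begin{gather}
\partial_\alpha f=-(\partial_\alpha n\cdot f)n-iA_\alpha f,\label{eq:df}\\
A_\alpha=\sum_{k\geq0}A_\alpha^k,\qquad A_\alpha^k=\int_k^{k+1}\frac{M_\rho}{|M_\rho|^3}\cdot(P_ku\times\partial_\alpha M_\rho)\,d\rho.\label{eq:A}
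\end{gather}
If $n$ solves \eqref{eq:n} and $w$ is a variation, then $\zeta=w\cdot f$ satisfies
\begin{equation}\label{eq:zeta}
L\zeta+\boQ_\Phi\zeta=\boG\zeta,\qquad\text{where}\quad\boQ_\Phi\zeta=\frac12|\Phi|^2\zeta+\Re(\zeta\bar\Phi)\Phi,
\end{equation}
and
$$\boG\zeta=-2i\div(A\zeta)+\Big(A_t+i\div A+|A|^2+\frac{|u|^4}{8\eps}\Big)\zeta-i\sum_l\Im(\zeta\bar\psi_l)\psi_l.$$
In particular, $i\Phi$ and the functions $\psi_l$ solve \eqref{eq:zeta}.
\end{lem}

Note that $L+\boQ_\Psi$ is the linearization of \eqref{CS}, and that $\boQ_\Phi(i\Phi)=\frac i2|\Phi|^2\Phi$. To measure $\boG$, we introduce a parameter $\eta\in[\eps^{1/2},1]$, which stands for the size of $\nabla n$. We set
$$\Lambda=\eta\,\eps^{-\frac12}\geq1,\qquad V=\Big(i\Phi,\frac\psi\eta\Big),\qquad\boN_F^\omega=\|U\|_{F^\omega}+\frac1\Lambda\|\nabla U\|_{F^\omega},$$
and we write $\boN^\omega(t)$ when $F=L^2_x$. The vector $V$ and the map $U$ are related as follows.

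\begin{prop}\label{prop:comp}
There is $c_0>0$ with the following property. Let $K\geq1$, with $K\eta\leq c_0$, and let $n$ be smooth, with $\boN^{s_c}(t)\leq K$ at the times considered.

\noindent$(i)$ The frame is well-defined. For $F=L^2_x$ or $F=E$, we have $\boN^\omega_F\lesssim\|V\|_{F^\omega}\lesssim\boN^\omega_F$, and
$$\|U-\Phi\|_{F^\omega}\lesssim K\eta\,\boN_F^\omega,\qquad\|\nabla f\|_{F^\omega}\lesssim\eta\,\boN_F^\omega,\qquad\|A\|_{F^\omega}\lesssim K\eta^2\boN^\omega_F.$$

\noindent$(ii)$ If $\eta=\eps^{1/2}$, $s_c+1\leq s\leq\kappa$, and $\|U\|_{H^s}+\sum_j\|P_jU\|_\infty\leq K$ at some time, then at that time
$$\|V-(i\Psi_\eps,\nabla\Psi_\eps)\|_{H^{s-1}}\leq C(K)\,\eps.$$
\end{prop}

The next estimate is the core of the argument.

\begin{prop}\label{prop:G}
In the setting of Proposition~\ref{prop:comp}, assume that $n$ solves \eqref{eq:n} on $[0,T]\subset I$, and that $\|V\|_{X^{s_c}}\leq K$. Then
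$$\|\boG\zeta\|_{Y^\omega}\leq C(K)\,\eta^2\big(\|\zeta\|_{X^\omega}+\|V\|_{X^\omega}\|\zeta\|_{X^{s_c}}\big).$$
\end{prop}

A continuity argument then controls smooth solutions in terms of rough norms.

\begin{prop}\label{prop:main}
Let $B\geq1$, and let $\Psi$ be a Strichartz solution on $I$, with $\|\Psi^0\|_{H^{s_c}}+\|\Psi\|_{L^q}\leq B$. There exist $\delta_0,C>0$, depending only on $B$, $N$, $\kappa$, and $|I|$ if $N=1$, with the following property. If $n^0$ is smooth and
$$\|U^0-\Psi^0\|_{H^{s_c}}\leq\delta_0,\qquad\|\nabla n^0\|_{H^{s_c}}\leq B\eta,\qquad\eps^\frac12\leq\eta\leq\delta_0,$$
then the smooth solution exists on $I$, and the following statements hold for all $t,t_0\in I$.

\noindent$(i)$ $\|U(t)-\Psi(t)\|_{H^{s_c}}\leq C(\|U^0-\Psi^0\|_{H^{s_c}}+\eta)$.

\noindent$(ii)$ For every weight, $\boN^\omega(t)\leq C\boN^\omega(0)$ and $\|\Psi\|_{E^\omega}\leq C\|\Psi^0\|_{H^\omega}$.

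\noindent$(iii)$ Every variation satisfies $\|w(t)\|_{H^{s_c}}\leq C\|w(0)\|_{H^{s_c}}$.

\noindent$(iv)$ Set $V_0=(i\Psi,\nabla\Psi)$. If $\eta=\eps^{1/2}$, $s_c+1\leq s\leq\kappa$, and $\|\Psi^0\|_{H^s}+\|U^0\|_{H^s}\leq B$, then
$$\|V(t)-V_0(t)\|_{H^{s-1}}\leq C\big(\|V(t_0)-V_0(t_0)\|_{H^{s-1}}+\eps\big).$$
\end{prop}

We can now prove the theorems, beginning with the one that constructs rough solutions.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $\kappa=N+1$, and $B$ as in Proposition~\ref{prop:main}. Assume first that $n^0$ is smooth, with $d^0\leq2\delta$. We apply this proposition with $\eta=\eps^{1/2}+\|\nabla n^0\|_{H^{s_c}}$. It gives existence on $I$, and also statement $(ii)$, since the fields $\partial_ln$ are variations.

We compare $U$ with regularized solutions, in the manner of Bona and Smith~\cite{BS}. Let $U^{(\rho)}$ correspond to the solution whose datum is the map $\nu_\rho$ built from $n^0$. Set
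$$\tau_k=\sum_{j\geq k}\|P_jU^0\|_{H^{s_c}}.$$
For $\rho\geq k$, Lemma~\ref{lem:reg} gives $\|U^{(\rho)}(0)-U^0\|_{H^{s_c}}\lesssim\tau_k$ and $\|\nabla\nu_\rho\|_{H^{s_c}}\lesssim B\delta$. Hence, if $\delta$ is small and $\tau_k\leq2\delta$, Proposition~\ref{prop:main} applies to all these data. By the Cauchy theory for smooth maps, $\rho\mapsto U^{(\rho)}$ is locally Lipschitz with values in each Hilbert space $H^l([0,T]\times\R^N)$, and it tends to $U$ as $\rho\to\infty$. It is thus differentiable almost everywhere, and its derivative is a variation. We integrate Proposition~\ref{prop:main}\,$(iii)$ with respect to $\rho$, and we also apply it to $\partial_lU^{(k)}$. With Lemma~\ref{lem:reg}, this gives
\begin{equation}\label{eq:path}
\sup_I\|U-U^{(k)}\|_{H^{s_c}}\leq C\tau_k,\qquad\sup_I\|\nabla U^{(k)}\|_{H^{s_c}}\leq C\|P_{<k}U^0\|_{H^{s_c+1}},\qquad\text{if }\tau_k\leq2\delta.
\end{equation}

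Now let $n^0$ only satisfy \eqref{eq:d0}. Let $(n^{0,i})_i$ be smooth data that tend to $n^0$ in $H^{s_c+1}$; such sequences exist by Lemma~\ref{lem:reg}. For large $i$, we have $\tau_k\leq C\eps^{-1/2}2^{-k}$ uniformly in $i$. For fixed large $k$, the regularized data converge in $H^\infty$ as $i\to\infty$, and so do their solutions on each $[0,T]\subset I$. By \eqref{eq:path}, the solutions $n^i$ form a Cauchy sequence in $\boC^0([0,T],H^{s_c})$. By (W) and Proposition~\ref{prop:main}\,$(ii)$, they converge in $\boC^0([0,T],H^{s_c+1})$. Interlacing two sequences shows that the limit is unique. This proves $(i)$. Statement $(ii)$ and the bounds \eqref{eq:path} pass to the limit. So does Proposition~\ref{prop:main}\,$(ii)$, by using the approximations of Lemma~\ref{lem:reg}.

We prove $(iii)$ along a sequence $\eps\to0$, first for $s=s_c$. Fix a small $\theta>0$, and choose $k$ with $2^k\leq\theta\eps^{-1/2}<2^{k+1}$. Then $\sup_{j\geq k}\|P_jU^0\|_{H^{s_c}}\to0$, while $\|P_jU^0\|_{H^{s_c}}\lesssim\theta^{-1}2^{k-j}$ by \eqref{eq:d0}. Hence $\tau_k\to0$. Lemma~\ref{lem:reg} also gives $\|\nabla\nu_k\|_{H^{s_c}}\lesssim B\theta$. Applying $(ii)$ to $U^{(k)}$ and using \eqref{eq:path}, we get
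$$\limsup_{\eps\to0}\ \sup_I\|U-\Psi\|_{H^{s_c}}\leq C\theta.$$
Since $\theta$ is arbitrary, the case $s=s_c$ follows.

For $s>s_c$, it remains to show that $\sup_I\|P_{\geq k}U\|_{H^s}\to0$ as $k\to\infty$, uniformly in $\eps$. If $s<s_c+1$, then \eqref{eq:path} holds for all $k\geq k_0$, with $k_0$ independent of $\eps$. It yields
$$2^{k(s-s_c)}\sup_I\|P_kU\|_{H^{s_c}}\leq C\sum_j2^{(k-j)(s-s_c)}\min\{1,2^{j-k}\}\;2^{j(s-s_c)}\|P_jU^0\|_{H^{s_c}}.$$
The right-hand side is the convolution of a fixed summable sequence with sequences that stay in a compact subset of $\ell^2$, so the claim follows. If $s\geq s_c+1$, we enlarge $\kappa$ and $B$, take $\eta=\eps^{1/2}$, and apply (W) and Proposition~\ref{prop:main}\,$(ii)$ for $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take $\kappa\geq s$ and $\eta=\eps^{1/2}$. Since $H^s$ is an algebra, $\|U^0-\Psi^0_\eps\|_{H^s}\leq C\eps^{1/2}$. So Theorem~\ref{thm:crit} and Proposition~\ref{prop:main} apply for $\delta$ small. Assume first that the datum is smooth. Proposition~\ref{prop:main}\,$(ii)$ bounds $U$ in $L^\infty(I,H^s)$. As $s>N/2$, this implies that $m_2>0$ and that $\sum_j\|P_jU\|_\infty\leq C$. We apply Proposition~\ref{prop:comp}\,$(ii)$ at the times $0$ and $t$, together with Proposition~\ref{prop:main}\,$(iv)$, and we obtain
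$$\|\Psi_\eps(t)-\Psi(t)\|_{H^s}\leq C\big(\|V(t)-V_0(t)\|_{H^{s-1}}+\eps\big)\leq C\big(\|\Psi^0_\eps-\Psi^0\|_{H^s}+\eps\big).$$
A general datum is the limit in $H^s$ of the maps $\nu_k$. Their solutions converge in $\boC^0([0,T],H^s)$ by Theorem~\ref{thm:crit}\,$(i)$, (W) and Proposition~\ref{prop:main}\,$(ii)$. The estimate passes to the limit.
\end{proof}

\section{Details of the proofs}\label{sec:details}

The norms $E$, $W$ and $S$ are monotone with respect to $|v|$ and invariant under space translations. For $F\in\{L^2_x,E,W\}$, or $F=L^a$ with $a\geq2$, and for any positive measure $\mu$, we have
\begin{equation}\label{eq:convex}
\Big\|\Big(\int|g_\theta|^2d\mu(\theta)\Big)^\frac12\Big\|_F^2\leq\int\|g_\theta\|_F^2\,d\mu(\theta).
\end{equation}
By \eqref{eq:convex} and the Cauchy-Schwarz inequality, $Y_j$ satisfies the triangle inequality for countable sums, and convolution in $x$ with an integrable kernel is bounded on it. In particular, the Bernstein inequalities for derivatives hold in all these norms. If $\mathsf k_j$ is the kernel of $P_j$, then
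$$|P_j(gh)|^2\leq(|\mathsf k_j|*|g|^2)(|\mathsf k_j|*|h|^2),\qquad|\mathsf k_j|*|h|^2\lesssim2^{\frac{2jN}r}\|h\|_r^2.$$
Since $N\leq r$, it follows that, for $F$ as in \eqref{eq:convex},
\begin{equation}\label{eq:HH}
\|P_j(gh)\|_F\lesssim2^j\|g\|_F\|h\|_r.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:lin}}

\emph{Step 1.} We show that
\begin{equation}\label{eq:Wbound}
\|a\|_W\lesssim2^{k(s_c+\frac12)}[a]\qquad\text{for }a\in\boT_k.
\end{equation}
Let $v\in\boT_j$. If $j\leq k+2$, then $2^{j/2}\|av\|_{L^2}\lesssim2^{k/2}\|a\|_{L^q}\|v\|_{L^p}$, and we conclude as in \eqref{eq:emb}.

Assume that $j\geq k+3$. Write $x=(x_1,x')$, and let $\varrho_v$, $\pi_v$ and $\sigma_v$ be the integrals with respect to $x'$ of $|v|^2$, $\Im(\bar v\partial_1v)$ and $|\partial_1v|^2$. They satisfy
\begin{align*}
\partial_t\varrho_v+2\partial_1\pi_v&=2\int\Im(\bar v\,Lv)\,dx',\\
\partial_t\pi_v+\partial_1\Big(2\sigma_v-\frac12\partial_1^2\varrho_v\Big)&=\int\Re\big(\overline{Lv}\,\partial_1v-\bar v\,\partial_1Lv\big)\,dx'.
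\end{align*}
On $v$ and $Lv$, the operator $\partial_1$ is the convolution with a kernel of $L^1$-norm $O(2^j)$. Hence the right-hand sides have norms $O([v]^2)$ and $O(2^j[v]^2)$ in $L^1_{t,x_1}$. The same holds for $a$, with $k$ in place of $j$. Following~\cite{PV}, consider
$$\mathcal I(t)=\iint_{x_1>y_1}\big(\pi_v(x_1)\varrho_a(y_1)-\varrho_v(x_1)\pi_a(y_1)\big)\,dx_1dy_1=O\big(2^j[v]^2[a]^2\big).$$
Up to source terms whose norm in $L^1_t$ is $O(2^j[v]^2[a]^2)$, its derivative equals
$$\int_\R\big(2\sigma_v\varrho_a+2\varrho_v\sigma_a-4\pi_v\pi_a+\partial_1\varrho_v\,\partial_1\varrho_a\big)dx_1=2\iiint\big|\partial_1\big(v(x_1,x')\bar a(x_1,y')\big)\big|^2dx_1dx'dy'.$$
We integrate in time, and use the Bernstein inequality in $y'$ to evaluate at $y'=x'$. This gives
$$\|\partial_1(v\bar a)\|_{L^2}^2\lesssim2^{k(N-1)}2^j[v]^2[a]^2,$$
and likewise for the other partial derivatives. The spectrum of $v\bar a$ lies in $\{|\xi|\geq2^{j-2}\}$, so that $2^{j/2}\|av\|_{L^2}\lesssim2^{k(N-1)/2}[v][a]$. Since $(N-1)/2\leq s_c+1/2$, this proves \eqref{eq:Wbound}.

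\emph{Step 2.} We show that $[v]\lesssim\|v(t_0)\|_{L^2_x}+\|Lv\|_{Y_j}$ for $v\in\boT_j$. Given a decomposition as in the definition of $Y_j$, we can reduce the moduli of $G_1$, $G_2$ and $h$ so that $Lv=G_1+G_2+ah$, each term being bounded by $|Lv|$. By definition, $\|v\|_S\leq2^{-j/2}[v]$. Therefore,
$$\sup_y\|v(\cdot+y)Lv\|_{L^1}\leq[v]\,\|Lv\|_{Y_j},\qquad\|v\|_{L^\infty_tL^2_x}^2\leq\|v(t_0)\|_{L^2_x}^2+2[v]\,\|Lv\|_{Y_j}.$$
For the $L^p$-norm, we use the Duhamel formula with the source $Lv=\tilde P_jLv$. The datum, $G_1$ and $G_2$ are handled by the Strichartz estimates. Next, $[e^{it\Delta}P_k\varphi]\lesssim\|\varphi\|_{L^2_x}$, so that
$$\|a\,e^{it\Delta}\tilde P_j\varphi\|_{L^2}\lesssim2^{-\frac j2}\|a\|_W\|\varphi\|_{L^2_x}.$$
By duality, the operator $h\mapsto\int_Ie^{i(t-t')\Delta}\tilde P_j(ah)(t')\,dt'$ maps $L^2$ to $L^p$ with norm $O(2^{-j/2}\|a\|_W)$. Since $p>2$, the Christ-Kiselev lemma~\cite{CK}, applied first to bounded truncations of $a$, gives the same bound for the integral from $t_0$ to $t$. Altogether,
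$$[v]^2\lesssim\|v(t_0)\|_{L^2_x}^2+\|Lv\|_{Y_j}^2+[v]\,\|Lv\|_{Y_j},$$
and the claim follows.

\emph{Step 3.} Extend $P_jv$ from $J$ to $I$ by the free flow. The extension lies in $\boT_j$, and its $X_j$-norm is $O([P_jv])$ by Step 1. Step 2 and a summation in $j$ give \eqref{eq:lin}.

For \eqref{eq:gron}, split $J$, starting from $t_0$, into $O(1+\|\gamma\|_{L^q}^q)$ intervals on which the $L^q$-norm of $\gamma$ is small. On each of them, the term $G'$ is absorbed in \eqref{eq:lin}. Iterating, we bound $\|v\|_{E^\omega}$. This bounds $\|Lv\|_{Y^\omega}$, and then $\|v\|_{X^\omega}$. \qed

\subsection{Proof of Lemma~\ref{lem:prod}}

We decompose
\begin{equation}\label{eq:para}
P_j(gR)=P_j(P_{<j-3}g\,\tilde P_jR)+\sum_{|k-j|\leq3}P_j(P_kg\,P_{\leq k+5}R)+\sum_{k>j+3}P_j(P_kg\,\tilde P_kR).
\end{equation}
The first term vanishes for $j\leq3$. Otherwise, its $F$-norm is $O(\|g\|_r\|\tilde P_j\nabla R\|_F)$ by \eqref{eq:emb}. The middle terms give the first term on the right of \eqref{eq:T1}. By \eqref{eq:HH}, the last terms are $O(2^{j-k}\|P_kg\|_F\|\nabla R\|_r)$. Summing with Schur's test gives \eqref{eq:T1}.

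For \eqref{eq:T2}, we treat the last terms in the same way. The remaining part $P_j(R\,P_{\leq j+3}g)$ is bounded in $W$ by a multiple of $\|R\|_\infty\sum_{k\leq j+3}\|P_kg\|_W$. After multiplication by $2^{-j/2}$, both contributions decay like $2^{-|j-k|/2}$, and \eqref{eq:T2} follows.

For $(ii)$ and $(iii)$, we use the identity
\begin{equation}\label{eq:abel}
\sum_j\omega_j^2x_j=\sum_k(\omega_k^2-\omega_{k-1}^2)\sum_{j\geq k}x_j,\qquad\omega_{-1}=0.
\end{equation}
Let $G$ be a product of at most four factors $v^i$, and let $G^k$ be the product of the functions $P_{<k-4}v^i$. Then $P_jG^k=0$ for $j\geq k$. By the Littlewood-Paley and Minkowski inequalities, for $a\in\{p',2\}$,
$$\sum_{j\geq k}\|P_jG\|_{L^a}^2\lesssim\|G-G^k\|_{L^a}^2.$$
The difference $G-G^k$ is a sum of products in which one factor is $P_{\geq k-4}v^i$, the others being $v^{i'}$ or $P_{<k-4}v^{i'}$. For $2\leq b,b'<\infty$, we also have
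$$\|P_{\geq k-4}v\|^2_{L^b_tL^{b'}_x}\lesssim\sum_{j\geq k-4}\|P_jv\|_{L^b_tL^{b'}_x}^2.$$
In view of \eqref{eq:abel}, the estimates in $(ii)$ reduce to the H\"older inequality. For \eqref{eq:Q} and \eqref{eq:C}, the high-frequency factor is put in $L^p$. For \eqref{eq:P}, we use $L^2\cdot L^q\subset L^{p'}$ when this factor is $Q$. When it is $v$, we use
$$L^2_tL^r_x\cdot L^q_tL^{\tilde r}_x\subset L^{p'},\qquad\frac1{\tilde r}=\frac1{p'}-\frac1r.$$
Here $E\subset L^q_tL^{\tilde r}_x$ by interpolation; note that $\tilde r=q$ for $N\leq2$.

Finally, let $l=\kappa+1$. The Moser estimate in $H^l$, applied to $\Gamma(P_{<k}v)$, gives
$$\|P_{\geq k}\Gamma(v)\|_{L^2_x}\leq C\big(\|P_{\geq k}v\|_{L^2_x}+2^{-kl}\|P_{<k}v\|_{H^l}\big).$$
Statement $(iii)$ follows from \eqref{eq:abel}. \qed

\subsection{Proof of Lemma~\ref{lem:reg}}

Set $\mu=\|u\|_{H^{s_c+1}}$, and let $k\leq\rho\leq k+1$. By \eqref{eq:emb}, $\|\nabla M_\rho\|_\infty\lesssim2^k\mu$ and $\|n-M_\rho\|_r\lesssim2^{-k}\mu$. On any ball of radius $2^{-k}$, the oscillation of $M_\rho$ is therefore $O(\mu)$, and $|n-M_\rho|\lesssim\mu$ on a set of positive measure. Hence $||M_\rho|-1|\lesssim\mu$ everywhere.

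For $c$ small, we can thus write $\nu_\rho=\Pi(M_\rho)$, where $\Pi$ is a smooth compactly supported function equal to $M/|M|$ for $1/2\leq|M|\leq2$. As $\|M_\rho\|_\infty\lesssim1$, the first estimate follows from Lemma~\ref{lem:prod}\,$(iii)$, used with $\kappa+1$. The same lemma gives $\|\nabla(\Pi'(M_\rho))\|_{H^{s_c}}\lesssim1$. The second estimate then follows from \eqref{eq:T1}, since $\partial_\rho\nu_\rho=\Pi'(M_\rho)P_ku$.

Lastly, $|\nu_\rho-n|\lesssim|M_\rho-n|$, so that $\nu_\rho\to n$ in $L^2_x$. The first estimate and (W) upgrade this to convergence in $H^s$. \qed

\subsection{Proof of Lemma~\ref{lem:gauge}}

The function $\partial_\rho\nu_\rho$ and all its derivatives in $(x,t)$ are $O(2^{-\rho})$. So the solution of \eqref{eq:transport} converges together with all its derivatives. Parallel transport preserves oriented orthonormal frames, and $e_2\times f^0=if^0$. This gives the first claims and \eqref{eq:df}. A direct computation from \eqref{eq:transport} gives
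$$\partial_\rho\big(\partial_\alpha\Re f^\rho\cdot\Im f^\rho\big)=\nu_\rho\cdot(\partial_\rho\nu_\rho\times\partial_\alpha\nu_\rho)=\frac{M_\rho\cdot(\partial_\rho M_\rho\times\partial_\alpha M_\rho)}{|M_\rho|^3},$$
and \eqref{eq:A} follows by integration.

Set $D_\alpha=\partial_\alpha+iA_\alpha$. For any real vector field $z$, we have
$$D_\alpha(z\cdot f)=\partial_\alpha z\cdot f-(z\cdot n)(\partial_\alpha n\cdot f),\qquad(z\times n)\cdot f=i\,z\cdot f.$$
Since $w\cdot n=0$, we have $w=\Re(\zeta\bar f)$ and $\partial_lw\cdot n=-\Re(\zeta\bar\psi_l)$. Therefore,
$$D_t\zeta=\partial_tw\cdot f,\qquad\sum_lD_l^2\zeta=\Delta w\cdot f+\sum_l\Re(\zeta\bar\psi_l)\psi_l.$$
Moreover, $e_2\cdot f=-\eps^{1/2}\Phi$, so that $w_2=-\eps^{1/2}\Re(\zeta\bar\Phi)$ and $\eps|\Phi|^2=1-n_2^2$. In the last term of \eqref{eq:w}, only the normal component of $\Delta n-\frac12|U|^2e_2$ contributes to the product with $f$. This component is $-|\psi|^2-\frac12n_2|U|^2$. Hence,
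$$D_t\zeta=i\Big(\Delta w\cdot f+\Re(\zeta\bar\Phi)\Phi+\Big(|\psi|^2+\frac12n_2|U|^2\Big)\zeta\Big).$$
Since $\frac12n_2|U|^2=\frac12|\Phi|^2-|u|^4/(8\eps)$, this reads
$$iD_t\zeta+\sum_lD_l^2\zeta+\boQ_\Phi\zeta=\frac{|u|^4}{8\eps}\zeta-i\sum_l\Im(\zeta\bar\psi_l)\psi_l.$$
Expanding the covariant derivatives gives \eqref{eq:zeta}. Finally, \eqref{eq:n} is invariant under translations and under rotations around $e_2$. So $\partial_ln$ and $\eps^{-1/2}n\times e_2$ are variations, and their products with $f$ are $\psi_l$ and $i\Phi$. \qed

\subsection{Proof of Proposition~\ref{prop:comp}}

We abbreviate $\boN=\boN^\omega_F$, which is comparable to the $\ell^2$-norm of $\omega_j(1+2^j/\Lambda)\|P_jU\|_F$. We have
\begin{equation}\label{eq:basic}
\|u\|_{F^{\omega^+}}\lesssim\eta\boN,\qquad\|U\|_r\lesssim K,\qquad\|\nabla u\|_r\lesssim K\eta,\qquad\|P_ju\|_\infty\lesssim K\eta\min\Big\{\frac{2^j}\Lambda,1\Big\}.
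\end{equation}
In particular, $\|u\|_{H^{s_c+1}}\lesssim K\eta$, and the frame is defined for $c_0$ small.

For $k\leq\rho\leq k+1$, the function $M_\rho$ is bounded, and its spectrum lies in $\{|\xi|\leq2^{k+1}\}$. Thus $\|\nabla^l(M_\rho/|M_\rho|^3)\|_\infty\leq C_l2^{kl}$ for all $l$. Suppose that a H\"older inequality $F_1\cdot F_2\subset F_0$ holds between translation-invariant norms. We differentiate \eqref{eq:A} $\kappa+2$ times and get
\begin{equation}\label{eq:Ak}
\|P_jA_\alpha^k\|_{F_0}\lesssim2^{-(\kappa+2)(j-k)_+}\|P_ku\|_{F_1}\sup_{k\leq\rho\leq k+1}\|\partial_\alpha M_\rho\|_{F_2}.
\end{equation}
For $j\geq k$, we use this with $F_0=F_1=F$ and $\|\nabla M_\rho\|_\infty\lesssim2^kK\eta$. For $j<k$, we use instead \eqref{eq:HH}, which gives $\|P_jA^k\|_F\lesssim2^jK\eta\|P_ku\|_F$. Summing, we obtain
$$\|A\|_{F^\omega}\lesssim K\eta\|u\|_{F^{\omega^+}}\lesssim K\eta^2\boN.$$
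In particular, $\|A\|_r\lesssim K\eta$, so that $\|\nabla f\|_r\lesssim K\eta$ by \eqref{eq:df}.

We now apply \eqref{eq:T1} to $\psi=\nabla u\cdot f$ and to $\nabla f=-\psi n-iAf$:
$$\|\psi\|_{F^\omega}\lesssim\eta\boN+K\eta\|\nabla f\|_{F^\omega},\qquad\|\nabla f\|_{F^\omega}\lesssim\|\psi\|_{F^\omega}+\eta\boN+K\eta\|\nabla f\|_{F^\omega}.$$
All these norms are finite, so $\|\psi\|_{F^\omega}+\|\nabla f\|_{F^\omega}\lesssim\eta\boN$ for $c_0$ small. Conversely, $\nabla u=\Re(\psi\bar f)$ gives
\begin{equation}\label{eq:conv}
\Lambda^{-1}\|\nabla U\|_{F^\omega}=\eta^{-1}\|\nabla u\|_{F^\omega}\lesssim\eta^{-1}\|\psi\|_{F^\omega}+K\eta\boN.
\end{equation}

To compare $U$ and $\Phi$, we write $\Phi-\Psi_\eps=U\cdot(f-f^0)$ and $U_2=-\frac12U\cdot u$. Both $R=u$ and $R=f-f^0$ satisfy $|R|\lesssim\sum_k|P_ku|$, the latter by \eqref{eq:transport}. Hence, by \eqref{eq:basic},
$$\|P_{\leq j}R\|_\infty\lesssim\sum_{2^k\leq\Lambda}\|P_ku\|_\infty+2^j\sum_{2^k>\Lambda}\|P_ku\|_r\lesssim K\eta\Big(1+\frac{2^j}\Lambda\Big).$$
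Estimate \eqref{eq:T1} with $g=U$ now gives $\|U-\Phi\|_{F^\omega}\lesssim K\eta\boN$. With \eqref{eq:conv}, this shows that $\|V\|_{F^\omega}$ and $\boN$ are comparable for $c_0$ small, and $(i)$ is proved.

For $(ii)$, set $\|R\|_*=\|R\|_\infty+\|\nabla R\|_{H^{s-1}}$, so that $\|gR\|_{H^{s-1}}\lesssim\|g\|_{H^{s-1}}\|R\|_*$ by \eqref{eq:T1}. We allow constants to depend on $K$. Let $z^\perp=z-z_2e_2$, and set $h=f^\perp-f^0$ and $\phi=\eps^{1/2}\Phi=-e_2\cdot f$. For any vector $z$, we have
$$z\cdot f-(z_1+iz_3)=z\cdot h-z_2\phi.$$
By $(i)$, $\|f\|_*\leq C$ and $\|u\|_*+\|\phi\|_*\leq C\eps^{1/2}$. Since $|\nu_\rho^\perp|\lesssim\sum_k|P_ku|$, equation \eqref{eq:transport} gives
$$\|h\|_\infty\lesssim\Big(\sum_k\|P_ku\|_\infty\Big)^2\leq C\eps.$$
Moreover, $\nabla h=-\psi u^\perp-iAf^\perp$, so that $\|h\|_*\leq C\eps$. We finally take $z=U$ and $z=\partial_lU$, for which $z_2=-\frac12U\cdot u$ and $z_2=-\partial_lU\cdot u$, respectively. In both cases, $\|z\|_{H^{s-1}}\leq C$ and $\|z_2\|_{H^{s-1}}\leq C\eps^{1/2}$. Since $V=(iU\cdot f,\nabla U\cdot f)$ when $\eta=\eps^{1/2}$, statement $(ii)$ follows. \qed

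\subsection{Proof of Proposition~\ref{prop:G}}

We abbreviate $\boN=\boN^\omega_E\lesssim\|V\|_{X^\omega}$, and we recall that $\boN_E^{s_c}\lesssim K$.

\emph{Step 1. Bounds on $u$.} By \eqref{eq:emb}, we have $\|\nabla u\|_{L^q}+\|\psi\|_{L^q}\lesssim K\eta$ and
$$\|P_ju\|_{L^q}\lesssim K\eps^\frac12\min\{1,\Lambda2^{-j}\}.$$
We interpolate this with the last bound in \eqref{eq:basic}. The result decays geometrically on both sides of $2^j=\Lambda$, so that
\begin{equation}\label{eq:lq}
\|u\|_{L^{lq}}^l\lesssim K^l\eps^\frac12\eta^{l-1},\qquad l=2,3.
\end{equation}
Next, \eqref{eq:T2} gives $\|\nabla u\|_{W^{-1/2}}\lesssim\|\psi\|_{W^{-1/2}}\leq\|\psi\|_{X^{s_c}}\leq K\eta$. For the lowest frequencies, we write $u=\eps^{1/2}\Re(\Phi\bar f)+\frac12|u|^2n$. By \eqref{eq:T2} and \eqref{eq:HH},
$$\|P_0u\|_W\lesssim K\eps^\frac12+\|u\|_r\|u\|_W\lesssim K\eta+K\eta\|u\|_{W^{1/2}}.$$
The norm $\|u\|_{W^{1/2}}$ is finite by \eqref{eq:lin}, since $u$ is smooth. Taking $c_0$ small, we conclude that
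\begin{equation}\label{eq:uW}
\|u\|_{W^{1/2}}\lesssim K\eta.
\end{equation}

\emph{Step 2. The first-order term.} Estimate \eqref{eq:Ak}, with $L^p\cdot L^q\subset L^2$, gives
\begin{equation}\label{eq:AL2}
\|A\|_{L^2_tH^{\omega^+}}\lesssim\|\nabla u\|_{L^q}\|u\|_{E^{\omega^+}}\lesssim K\eta^2\boN.
\end{equation}
We decompose $P_j(A\zeta)$ as in \eqref{eq:para}, with $g=\zeta$ and $R=A$. The first and last groups of terms contribute to $\|P_j\div(A\zeta)\|_{L^{p'}}$ at most a multiple of
$$\|\zeta\|_{L^q}\sum_{k\geq j}2^j\|\tilde P_kA\|_{L^2}.$$
The $\ell^2$-norm of this sequence, with the weight $\omega$, is $O(K\eta^2\boN\|\zeta\|_{L^q})$ by \eqref{eq:AL2}.

The middle terms are $P_j(AP_k\zeta)$, with $|k-j|\leq3$. By \eqref{eq:A}, $|A|\lesssim\sum_{i'\leq i}|P_iu||\nabla P_{i'}u|$. Therefore, by \eqref{eq:uW},
$$\|P_j\div(AP_k\zeta)\|_{Y_j}\lesssim2^\frac j2\|P_k\zeta\|_S\sum_{i'\leq i}2^{i'}\|P_iu\|_W\|P_{i'}u\|_W\lesssim\|u\|_{W^{1/2}}^2\|P_k\zeta\|_{X_k}\lesssim K^2\eta^2\|P_k\zeta\|_{X_k}.$$
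Hence $\div(A\zeta)$ satisfies the required estimate.

\emph{Step 3. The potentials.} The term $\Im(\zeta\bar\psi_l)\psi_l$ is handled by \eqref{eq:C}. In view of \eqref{eq:P}, it remains to prove that, for every weight,
\begin{equation}\label{eq:pot}
\|Q\|_{L^2_tH^\omega}\leq C(K)\eta^2\boN,\qquad\text{for }Q=\div A,\ |A|^2,\ \eps^{-1}|u|^4,\ A_t.
\end{equation}
For $\div A$, this is \eqref{eq:AL2}. For $|A|^2$, it follows from \eqref{eq:Q} and Proposition~\ref{prop:comp}\,$(i)$. By \eqref{eq:Q} and \eqref{eq:lq}, we also have
$$\eps^{-1}\big\||u|^4\big\|_{L^2_tH^\omega}\lesssim\eps^{-\frac12}\|U\|_{E^\omega}\|u\|_{L^{3q}}^3\lesssim K^3\eta^2\boN.$$

For $A_t$, we write \eqref{eq:n} as
$$\partial_tu=\div(\nabla u\times n)-\frac12|U|^2e_2\times u.$$
By \eqref{eq:T1}, $\|\nabla u\times n\|_{E^{s_c}}\lesssim K\eta$. Thus $\|P_{\leq k}\div(\nabla u\times n)\|_{L^q}\lesssim K\eta2^kb_k$, with $\|(b_k)\|_{\ell^2}\leq1$. For the other term, we use the H\"older inequality or \eqref{eq:HH}, and then \eqref{eq:lq}:
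$$\|P_{\leq k}(|U|^2e_2\times u)\|_{L^q}\lesssim\min\Big\{\eps^{-1}\|u\|_{L^{3q}}^3,\ 2^k\eps^{-\frac12}\|U\|_r\|u\|_{L^{2q}}^2\Big\}\lesssim K^3\eta\min\{\Lambda,2^k\}.$$
Now $\min\{\Lambda,2^k\}\leq(\Lambda+2^k)\min\{\Lambda2^{-k},2^k/\Lambda\}$. So there is a sequence with $\|(b'_k)\|_{\ell^2}\leq1$ such that
$$\|\partial_tM_\rho\|_{L^q}\lesssim K^3\eta(\Lambda+2^k)b_k',\qquad k\leq\rho\leq k+1.$$
We use \eqref{eq:Ak} for $j>k$. For $j\leq k$, we use orthogonality, the H\"older inequality and $\omega_j\leq\omega_k$. Since $\Lambda\eps^{1/2}=\eta$, we obtain
$$\|A_t^k\|_{L^2_tH^\omega}\lesssim\omega_k\|P_ku\|_{L^p}\sup_\rho\|\partial_tM_\rho\|_{L^q}\lesssim K^3\eta^2\,b_k'\,\omega_k\Big(1+\frac{2^k}\Lambda\Big)\|P_kU\|_E.$$
Summing in $k$ with the Cauchy-Schwarz inequality completes the proof of \eqref{eq:pot}. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

We start with $\Psi$. As $|\Psi|^2\Psi\in L^{p'}$, estimate \eqref{eq:lin} shows that $\Psi\in E^0$. We apply \eqref{eq:C} and \eqref{eq:gron} with the bounded weights $\min\{\omega_j,l\}$, and let $l\to\infty$. This gives $\|\Psi\|_{E^\omega}\leq C(B)\|\Psi^0\|_{H^\omega}$.

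We will also use the following consequence of \eqref{eq:C} and \eqref{eq:emb}. If $\omega_j\geq2^{js_c}$, then for any interval $J'$,
\begin{equation}\label{eq:diff}
\|vv'v''\|_{Y^\omega(J')}\lesssim\big(\|v'\|_{E^\omega}+\|v''\|_{E^\omega}\big)\big\||v'|+|v''|\big\|_{L^q(J')}\|v\|_{E^\omega(J')}.
\end{equation}
This is the form required in \eqref{eq:gron}.

Let $K$ be large in terms of $B$, and then let $\delta_0$ be small in terms of $K$. Suppose that, for some $T\in I\cap[0,T_{\max})$,
\begin{equation}\label{eq:boot}
\sup_{[0,T]}\boN^{s_c}(t)\leq K,\qquad\|V(0)\|_{H^{s_c}}+\|LV\|_{Y^{s_c}([0,T])}\leq K.
\end{equation}
Both quantities are $O(B)$ for $T=0$. They are continuous in $T$ as long as the frame is defined, since $L^1_tH^{s_c}\subset Y^{s_c}$. We show that \eqref{eq:boot} implies the same bounds with $K/2$.

By \eqref{eq:lin}, Propositions~\ref{prop:comp} and~\ref{prop:G} apply on $[0,T]$, with $K$ replaced by a fixed multiple of it. They give
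$$\Big\|L\Phi+\frac12|\Phi|^2\Phi\Big\|_{Y^{s_c}}\leq C(K)\eta^2,\qquad\sup_t\|U-\Phi\|_{H^{s_c}}\leq C(K)\eta.$$
We subtract \eqref{CS}, and use \eqref{eq:diff} and \eqref{eq:gron}. For $\delta_0$ small, this yields
\begin{equation}\label{eq:PhiPsi}
\|\Phi-\Psi\|_{X^{s_c}}\leq C(K)\big(\|U^0-\Psi^0\|_{H^{s_c}}+\eta\big)\leq1.
\end{equation}
Hence $\|\Phi\|_{E^{s_c}}\leq C(B)$, with a constant that does not depend on $K$.

Let $\zeta\in\boC^\infty_tH^\infty$ solve \eqref{eq:zeta}. By \eqref{eq:diff}, \eqref{eq:gron} and Proposition~\ref{prop:G},
$$\|\zeta\|_{X^{s_c}}+\|L\zeta\|_{Y^{s_c}}\leq C(B)\big(\|\zeta(0)\|_{H^{s_c}}+C(K)\eta^2\|\zeta\|_{X^{s_c}}\big).$$
The last term is absorbed for $\delta_0$ small, so that
\begin{equation}\label{eq:zetabound}
\|\zeta\|_{X^{s_c}}+\|L\zeta\|_{Y^{s_c}}\leq2C(B)\|\zeta(0)\|_{H^{s_c}}.
\end{equation}
We apply this to the components of $V$. By Proposition~\ref{prop:comp}\,$(i)$, both quantities in \eqref{eq:boot} are bounded by a constant depending only on $B$. We take $K$ larger than twice this constant. By continuity, \eqref{eq:boot} then holds for all $T\in I\cap[0,T_{\max})$.

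For a general weight, \eqref{eq:C} gives $\|\boQ_\Phi V\|_{Y^\omega(J')}\lesssim\|V\|_{L^q(J')}^2\|V\|_{E^\omega(J')}$, and Proposition~\ref{prop:G} gives $\|\boG V\|_{Y^\omega}\leq C\eta^2\|V\|_{X^\omega}$. We use \eqref{eq:gron} and absorb the term $\boG V$, to get
\begin{equation}\label{eq:high}
\|V\|_{X^\omega}+\eta^{-2}\|\boG V\|_{Y^\omega}\leq C\|V(0)\|_{H^\omega}.
\end{equation}
By Proposition~\ref{prop:comp}\,$(i)$, this proves $(ii)$. The choice $\omega_j=2^{Nj}$ bounds $\|\nabla n\|_\infty$. By the blow-up criterion, the solution therefore exists on the whole of $I$.

Statement $(i)$ follows from \eqref{eq:PhiPsi}. Statement $(iii)$ follows from \eqref{eq:zetabound}. Indeed, $\|\nabla f\|_{H^{s_c}}\lesssim1$, so that $w=\Re(\zeta\bar f)$ and $\zeta=w\cdot f$ have comparable $H^{s_c}$-norms by \eqref{eq:T1}.

Under the assumptions of $(iv)$, both $V$ and $V_0$ are bounded in $E^{s-1}$, and $\|\boG V\|_{Y^{s-1}}\leq C\eps$ by \eqref{eq:high}. Since $LV_0+\boQ_\Psi V_0=0$, we have
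$$L(V-V_0)=\boG V-(\boQ_\Phi V-\boQ_\Psi V_0).$$
The last bracket is a sum of cubic terms in $V$, $V_0$ and $V-V_0$, each with a factor $V-V_0$. We conclude by \eqref{eq:diff} and \eqref{eq:gron}. \qed

\appendix
\section{Optimality of Theorem~\ref{thm:rate}}\label{sec:opt}

In this appendix, we take $\Psi_\eps^0=\Psi^0\in H^\infty$, and Lebesgue norms are over $\R^N$ unless otherwise indicated.

\begin{prop}\label{prop:opt}
$(i)$ If $\Psi^0\neq0$, then for every $t$ in the lifespan of $\Psi$,
$$\liminf_{\eps\to0}\frac1\eps\|\Psi_\eps(t)-\Psi(t)\|_{L^2}\geq\frac{\big|\|\Psi^0\|_{L^4}^4-\|\Psi(t)\|_{L^4}^4\big|}{8\|\Psi^0\|_{L^2}}.$$
$(ii)$ Assume that $N\geq2$ and $s=N/2$, or that $N=1$ and $0<s<1$. For every small $\delta>0$, the quantity
$$\mathcal E(\Psi^0)=\liminf_{\eps\to0}\frac1\eps\sup_{0\leq t\leq1}\|\Psi_\eps(t)-\Psi(t)\|_{H^s}$$
is unbounded on $\{\Psi^0\in H^\infty:\|\Psi^0\|_{H^s}\leq\delta\}$.
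\end{prop}

The bound in $(i)$ is positive for small $t>0$ when $\Psi^0=e^{-(1+i)|x|^2}$, since the derivative of $\|\Psi\|_{L^4}^4$ at $t=0$ is then $4N\|\Psi^0\|_{L^4}^4$. In $(ii)$, the small data theory bounds $\|\Psi\|_{L^q([0,1]\times\R^N)}$ uniformly. So Theorem~\ref{thm:rate} is false for these values of $s$.

\begin{proof}
The second component of \eqref{eq:n} is in divergence form, so that $\int|U|^2=2\eps^{-1}\int(1-n_2)$ is conserved. Moreover, $|U|^2=|\Psi_\eps|^2+\frac\eps4|U|^4$. Since $\|\Psi\|_{L^2}$ is conserved as well,
$$\|\Psi_\eps(t)\|_{L^2}^2-\|\Psi(t)\|_{L^2}^2=\frac\eps4\big(\|U^0\|_{L^4}^4-\|U(t)\|_{L^4}^4\big).$$
By Theorem~\ref{thm:crit}\,$(iii)$, $U\to\Psi$ in every Sobolev space, and $(i)$ follows.

Let $N\geq2$ and $s=N/2$, and let $\Psi^0$ be real-valued. For $\eps$ small, Proposition~\ref{prop:main} applies on $[0,1]$ with $\eta=\eps^{1/2}$, and its constants are uniform on the ball considered. The Bernstein inequality gives
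$$\sum_j\|P_j\Psi\|_{L^p_tL^\infty_x}\lesssim\sum_j2^{jN(\frac1p-\frac12)}\|\Psi\|_{E^{N/2}}\leq C.$$
So there is $t_0\in[0,1]$ with $\sum_j\|P_j\Psi(t_0)\|_{L^\infty}\leq C$. The same bound holds for $U(t_0)$ when $\eps$ is small. Propositions~\ref{prop:main}\,$(iv)$ and~\ref{prop:comp}\,$(ii)$ then give
$$\|V(0)-V_0(0)\|_{H^{s_c}}\leq C\big(\|\Psi_\eps(t_0)-\Psi(t_0)\|_{H^{N/2}}+\eps\big).$$
On the other hand, at $t=0$ we have
$$|\nabla U\cdot f|=|\nabla U|=\frac{|\nabla\Psi^0|}{(1-\eps(\Psi^0)^2)^{1/2}}\geq|\nabla\Psi^0|+\frac\eps2(\Psi^0)^2|\nabla\Psi^0|.$$
Since $H^{s_c}\subset L^N$, we infer that
$$\|(\Psi^0)^2\nabla\Psi^0\|_{L^N}\leq C\big(\mathcal E(\Psi^0)+1\big).$$
The left-hand side is unbounded on the ball. Indeed, take $\Psi^0=\Theta+\vartheta(\ell\,\cdot)$, where $\Theta$ and $\vartheta\neq0$ are real test functions that are small in $H^{N/2}$. As $\ell\to\infty$, the left-hand side tends to a limit which is at least $\|(\Theta(0)+\vartheta)^2\nabla\vartheta\|_{L^N}$. The value $\Theta(0)$ can be arbitrarily large, because $H^{N/2}$ does not embed into $L^\infty$.

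Finally, let $N=1$ and $0<s<1$. By Theorem~\ref{thm:rate}, the functions $(\Psi_\eps-\Psi)/\eps$ are bounded in $\boC^0([0,1],H^2)$. By \eqref{NLSe} and the Gronwall lemma, they converge in $\boC^0([0,1],L^2)$ to the solution of
$$L\Upsilon+\boQ_\Psi\Upsilon=\frac12|\Psi|^2\partial_x^2\Psi-\frac18|\Psi|^4\Psi-\frac12\partial_x^2(|\Psi|^2)\Psi,\qquad\Upsilon(0)=0.$$
Hence $\mathcal E(\Psi^0)\geq\sup_t\|\Upsilon(t)\|_{H^s}$. Take $\Psi^0=\ell^{-s}e^{i\ell x}\vartheta$, with a small test function $\vartheta\neq0$, and write
$$\Psi=\ell^{-s}e^{i(\ell x-\ell^2t)}y_\ell(x-2\ell t,t),\qquad\Upsilon=\ell^{2-3s}e^{i(\ell x-\ell^2t)}z_\ell(x-2\ell t,t).$$
By Galilean invariance, $Ly_\ell+\frac12\ell^{-2s}|y_\ell|^2y_\ell=0$. So $y_\ell\to y=e^{it\Delta}\vartheta$ in $\boC^0([0,1],H^2)$ as $\ell\to\infty$. Similarly,
$$Lz_\ell+\ell^{-2s}\boQ_{y_\ell}z_\ell=-\frac12|y_\ell|^2y_\ell+O(\ell^{-1})\qquad\text{in }\boC^0([0,1],L^2).$$
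Thus $z_\ell$ converges in $\boC^0([0,1],L^2)$ to a solution of $Lz=-\frac12|y|^2y$, which cannot vanish identically. It follows that $\mathcal E(\Psi^0)\geq c\,\ell^{2-2s}$ for some $c>0$ and all large $\ell$. This completes the proof.
\end{proof}

\end{document}
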